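\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\freq}{freq}

\title{The Toom Interface Via Finite Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Toom interface is a one dimensional particle system in which each spin exchanges places with the first opposite spin on its right. Crawford, De Roeck and Kozma proved that its stationary measure on the half-line is asymptotically i.i.d.\ far from the origin. They also proved that, under a moment condition and a regularity condition, every stationary measure on the integers is a mixture of i.i.d.\ measures. We give short proofs of both theorems, in which only finite Markov chains are coupled. A Poisson source replaces the dynamics on the negative axis, and a bounded counter replaces the analysis of current fluctuations. The regularity condition turns out to be unnecessary.
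\end{abstract}

\section{Introduction}

This paper concerns the spin exchange process which Derrida, Lebowitz, Speer and Spohn \cite{DLSS} derived as a weak noise approximation to the phase boundary in Toom's cellular automaton \cite{Toom}. Fix $\la_+,\la_->0$ with $\la_++\la_-=1$. Every site $x$ of $\N=\{1,2,\dots\}$, or of $\Z$, carries a spin $\si(x)=\pm1$. At rate $\la_s$, a spin of sign $s$ is exchanged with the first spin of sign $-s$ on its right.

On $\N$, the first $L$ spins form an irreducible Markov chain by themselves: a spin with no partner in $[1,L]$ just flips. The stationary laws $\mu_L$ of these chains are consistent, and they define the stationary measure $\mu_\infty$ on $\{\pm1\}^\N$. Under $\mu_\infty$ the sum of the first $L$ spins is predicted to fluctuate much less than $\sqrt L$, see \cite{DLSS,BFLS}. Crawford, De Roeck and Kozma \cite{CDK} showed that the spins in a distant window of fixed size are nevertheless almost independent. Write $\Ber_\rho$ for the product measure under which each spin is $+1$ with probability $\rho$.

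\begin{theorem}[{\cite[Theorem 1.2]{CDK}}]\label{T:half}
Let $\si$ have law $\mu_\infty$, extended in any way to the sites $x\le0$. As $x\to\infty$, the law of $\si(x+\cdot)$ converges weakly to $\Ber_p$, where $p\in(0,1)$ is given by
\[
\Big(\frac{1-p}{p}\Big)^2=\frac{\la_+}{\la_-}.
\]
\end{theorem}

A recent discussion of this result, and of its conjectured analogue for a finite range model, can be found in \cite{SSS}.

The companion theorem of \cite{CDK} classifies the stationary measures on $\Z$. Let $l_x(\si)$ be the length of the longest block of equal spins that ends at $x-1$. Since it is unbounded, the process on $\Z$ is not Feller, and Definition \ref{D:process} says what is meant by it.

\begin{theorem}\label{T:line}
Let $(\si_t)$ be a stationary Toom process on $\Z$ such that
\begin{equation}\label{E:UI}
\delta(M):=\sup_{x\in\Z}\E\big[(l_x(\si_0)-M)^+\big]\longrightarrow0\qquad\text{as }M\to\infty.
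\end{equation}
Then the law of $\si_0$ is a mixture of the measures $\Ber_\rho$.
\end{theorem}

This contains \cite[Theorem 2.7]{CDK}. That theorem assumes $\sup_x\E[l_x^{1+\epsilon}]<\infty$, which implies \eqref{E:UI}. It also assumes that the process is regular, meaning that it can be approximated by continuous functions of the initial configuration.

Our purpose is to give simpler proofs of these two theorems. They are self-contained, and use no result of \cite{CDK}.

\subsection{Proof ideas}

As in \cite{CDK}, we run two configurations with the same clocks and follow the sites where they differ. These discrepancies travel to the right, and opposite ones annihilate. Our starting point is that $\Ber_\rho$ is already stationary on a \emph{finite} interval, provided that particles of both signs are injected at the left end at suitable constant rates. Discrepancies then enter at a bounded rate, so few annihilations are left to happen far from the source. There the two configurations must be locally ordered.

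\begin{proof}[Outline for Theorem \ref{T:half}]
Local ordering against every $\Ber_\rho$ reduces the theorem to showing that long blocks have density close to $p$, wherever they are located. For $\rho=p$ the two injection rates are equal, so the net injected charge is a symmetric random walk. We introduce an intermediate configuration, which refuses those injections that would take its own net injected charge out of $\{0,\dots,k\}$. It refuses a fraction $1/(k+1)$ of them, so at each site it rarely differs from the Bernoulli configuration. On the other hand, in every interval its number of $+$ spins is within $k$ of that of the configuration with no source at all.
\end{proof}

\begin{proof}[Outline for Theorem \ref{T:line}]
The restriction of a stationary measure to an interval is stationary for a finite chain with a source, so the same coupling applies. Counting sign changes among the discrepancies gives ordering everywhere. We then condition on the density, which is conserved.
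\end{proof}

The proof of Theorem \ref{T:half} in \cite{CDK} compares with the Bernoulli process on all of $\Z$. It has to construct that process and a stationary coupling with it, and to justify generator computations for them. It goes on to prove decay of time correlations, moment bounds for the current, and an estimate of the current that is uniform over all partitions of a time interval, which controls one of three classes of discrepancies. None of these steps is needed here. For Theorem \ref{T:line} we also avoid the simultaneous coupling with all Bernoulli processes, and the proof that the density is independent of them.

Several ingredients are borrowed. The coupling and the motion of discrepancies come from \cite{CDK}, and Lemma \ref{L:balance}(ii) and Proposition \ref{P:comparable} adapt arguments of that paper to finite volume. The strategy of counting sign changes and comparing with product measures goes back to Liggett \cite{L76}, who also used particle sources at a boundary in \cite{L75}. Our injection rates are the Bernoulli currents computed in \cite{DLSS}. Lemma \ref{L:Ber} is in the spirit of Burke's theorem \cite{Burke}, and Mountford and Prabhakar \cite{MP} proved an analogue of Theorem \ref{T:half} for queues in series by coupling with a Poisson input. To our knowledge, the reduction of the Toom problem to finite chains and the counter argument are new.

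Section \ref{S:coupling} contains the common tools. Theorem \ref{T:half} is proved in \S\ref{S:half} and Theorem \ref{T:line} in \S\ref{S:line}, and neither proof relies on the other.

\section{The Coupling and Dynamics with a Source}\label{S:coupling}

All intervals of sites are intervals of integers, and $\mu(f)$ is the expectation of $f$ under $\mu$. We write $S_I(\si)$ for the number of $+$ spins of $\si$ in $I$.

\subsection{Chains with a source}

Fix a finite interval $\Lambda=[a,b]$. For $x\in\Lambda$ and $s=\pm1$, the \emph{update} $(x,s)$ does nothing if $\si(x)=-s$. If $\si(x)=s$, it flips $\si(x)$ and also the first spin of sign $-s$ in $(x,b]$, if there is one. The update $(a-1,s)$, called an \emph{injection}, flips the first spin of sign $-s$ in $\Lambda$, if there is one. In these last two cases we say that a particle of sign $s$ \emph{jumps} from the site of the update to $z$. Here $z$ is the position of that first spin of sign $-s$, and $z=b+1$ if there is none.

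A \emph{chain with a source} performs each update $(x,s)$, $x\in\Lambda$, at rate $\la_s$, and the injection of sign $s$ at some rate $u_s(\si)\in[0,\infty)$. The update $(x,s)$ leaves the value $-s$ at $x$ and changes nothing to the left of $x$. Any configuration can therefore be reached by updating from left to right, and the stationary law is unique. For $\Lambda=[1,L]$ and $u_\pm=0$ it is $\mu_L$.

For $\rho\in(0,1)$ put $\rho_+=\rho$ and $\rho_-=1-\rho$. The \emph{$\rho$-chain} is the chain with the constant injection rates
\[
J_s=\la_s\rho_s/\rho_{-s}.
\]

\begin{lemma}\label{L:Ber}
The stationary law of the $\rho$-chain is $\Ber_\rho$.
\end{lemma}

\begin{proof}
Fix $\si$ and $s$. A jump of sign $s$ which produces $\si$ ends either at a site $z$ with $\si(z)=s$ or at $z=b+1$. Each such $z$ corresponds to exactly one jump. It starts at the last site $x<z$ with $\si(x)=-s$, or at $x=a-1$ if there is none. The preceding configuration $\si'$ is $\si$ flipped on $\{x,z\}\cap\Lambda$.

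Whether or not $x\in\Lambda$, the rate of this jump multiplied by $\Ber_\rho(\si')/\Ber_\rho(\si)$ equals $J_s$ if $z=b+1$, and $J_s\rho_{-s}/\rho_s=\la_s$ otherwise. The sum over $z$ is $J_s+\la_s\#\{z:\si(z)=s\}$. This is also the total rate of jumps of sign $s$ out of $\si$. (A jump from $a-1$ to $b+1$ changes nothing and is counted on both sides.)
\end{proof}

\subsection{Discrepancies}

By a \emph{coupled chain} we mean a finite Markov chain whose state includes two configurations $\si^1,\si^2\in\{\pm1\}^\Lambda$, with the following transitions. Each update $(x,s)$, $x\in\Lambda$, is applied to both configurations at rate $\la_s$. We call this a \emph{ring} at $x$, so every site rings at rate $1$. Any other transition applies an injection to one configuration, the same injection to both, or leaves both alone. Injections into just one configuration are called \emph{one-sided}.

Let $D=(\si^1-\si^2)/2$. A site $x$ with $D(x)\ne0$ carries a \emph{discrepancy} of sign $D(x)$. For $e=\pm1$ and $a-1\le y<z\le b+1$, a \emph{move of sign $e$ from $y$ to $z$} subtracts $e$ from $D(y)$ and adds $e$ to $D(z)$, starting from a state in which
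\begin{equation}\label{E:move}
D(y)=e\qquad\text{and}\qquad D\ne-e\ \text{ at every site of }(y,z).
\end{equation}
Whatever refers to a site outside $\Lambda$ is to be ignored. If $D(z)=-e$ before the move, we speak of an \emph{annihilation at $z$}.

\begin{lemma}\label{L:move}
Consider a transition of a coupled chain, given by an update at $x\in[a-1,b]$. A one-sided injection, or a ring at a discrepancy, is a move from $y=x$. Any other transition either leaves $D$ unchanged or is a move from some $y>x$. In a move to $z$, a particle of one of the two configurations jumps from $x$ to $z$.
\end{lemma}

\begin{proof}
Let $s$ be the sign of the update. In a one-sided injection or a ring at a discrepancy, exactly one configuration has a jump. By symmetry let it be $\si^1$, with a jump to $z$, and put $y=x$. In the remaining cases both configurations have a jump or neither does, and $D$ changes only if there are two jumps with different endpoints $y<z$. By symmetry let the jump in $\si^1$ end at $z$.

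In either situation, before the transition $\si^1\equiv s$ on $[y,z)\cap\Lambda$, and $\si^2(y)=-s$ if $y\in\Lambda$. This gives \eqref{E:move} with $e=s$. The transition makes the spins at $y$ agree, turns $\si^1(z)$ from $-s$ into $s$, and does not change $D$ elsewhere.
\end{proof}

\begin{remark}
Without injections, no discrepancy is left in $[1,L]$ once the sites $1,\dots,L$ have rung in this order. This takes mean time $L$, so the mixing time is at most $2L$. That is Theorem 1.1 of \cite{CDK} with its original proof, which needs no simplification.
\end{remark}

Let $\nu$ be a stationary law of a coupled chain. The \emph{frequency} of a class of transitions is their mean number per unit time under $\nu$. If an integer-valued function $f$ of the state never goes up by more than $1$ in a transition, then stationarity gives
\begin{equation}\label{E:balance}
\freq(f\text{ decreases})\le\freq(f\text{ increases}).
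\end{equation}
Likewise, every event is entered and left with the same frequency. Let $U_I$ be the event that the interval $I$ contains discrepancies of both signs.

\begin{lemma}\label{L:balance}
Let $\kappa$ be the frequency of one-sided injections. Then
\begin{enumerate}
\item[(i)] $\nu(D(x)\ne0)\le\kappa$ for every $x\in\Lambda$;
\item[(ii)] $\sum_I\nu(U_I)\le C_m\kappa$, where the sum is over the intervals $I\subset\Lambda$ with $m$ sites, and $C_m=2m\cdot m!$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of discrepancies in $[a,x]$ increases only in a one-sided injection, and then by $1$. It decreases when $x$ rings while $D(x)\ne0$, so \eqref{E:balance} gives (i). For $x=b$ it also decreases in every annihilation, so annihilations have frequency at most $\kappa$.

Now let $I=(w-m,w]$, and let $\gamma_I$ be the frequency of annihilations in $I$. Put $V_j=U_{(w-j,w]}$, so that $\emptyset=V_1\subset\dots\subset V_m=U_I$, and let $1\le j<m$. On $V_{j+1}\setminus V_j$ there is a discrepancy at $w-j$ and an opposite one in $(w-j,w]$. A ring at $w-j$ moves the first, and by \eqref{E:move} cannot take it past the second. So it either causes an annihilation in $I$ or leads into $V_j$. Hence $V_j$ is entered with frequency at least $\nu(V_{j+1})-\nu(V_j)-\gamma_I$.

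On $V_j$ each configuration takes both values in $(w-j,w]$, so no particle can jump over this interval. To leave $V_j$ therefore requires a ring or an annihilation in $(w-j,w]$, and this has frequency at most $j\nu(V_j)+\gamma_I$. We obtain
\[
\nu(V_{j+1})\le(j+1)\nu(V_j)+2\gamma_I.
\]
Dividing by $(j+1)!$ and summing over $j$ gives $\nu(U_I)\le2\,m!\,\gamma_I$. Finally, $\sum_I\gamma_I\le m\kappa$.
\end{proof}

\subsection{Comparison with Bernoulli measures}

Call a probability measure $\mu$ on $\{\pm1\}^\Z$ \emph{comparable} if, for each $\rho\in(0,1)$, there is a joint law of $\si^1\sim\mu$ and $\si^2\sim\Ber_\rho$ under which almost surely $\si^1\le\si^2$ or $\si^1\ge\si^2$ pointwise. Equivalently, every $U_I$ has probability zero. Define the \emph{density}
\[
\Theta(\si)=\limsup_{j\to\infty}4^{-j}S_{[1,4^j]}(\si).
\]
For a finite set $A\subset\Z$, let $\chi_A$ be the indicator that $\si\equiv+1$ on $A$. The numbers $\mu(\chi_A)$ determine $\mu$.

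\begin{lemma}\label{L:sandwich}
Let $0\le\alpha\le\beta\le1$. If $\mu$ is comparable and $\alpha\le\Theta\le\beta$ holds $\mu$-almost surely, then $\alpha^{|A|}\le\mu(\chi_A)\le\beta^{|A|}$ for every finite $A$.
\end{lemma}

\begin{proof}
For the upper bound we may assume $\beta<1$. Take $\rho\in(\beta,1)$. Almost surely $\Theta(\si^1)<\rho=\Theta(\si^2)$, which rules out $\si^1\ge\si^2$. So $\si^1\le\si^2$, and $\mu(\chi_A)\le\rho^{|A|}$. Let $\rho\downarrow\beta$. The lower bound follows in the same way from $\rho\uparrow\alpha$.
\end{proof}

\section{Proof of Theorem \ref{T:half}}\label{S:half}

The value of $p$ enters only through the following estimate, which is uniform in the position of the interval.

\begin{proposition}\label{P:density}
For every interval $I\subset\N$ with $m$ sites,
\[
\mu_\infty\big(|S_I-pm|\big)\le3\sqrt m.
\]
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{T:half}]
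By compactness it suffices to show that any subsequential limit $\mu$ of the shifts of $\mu_\infty$ equals $\Ber_p$.

Fix $\rho\in(0,1)$. On $[1,L]$, couple the chain with no source to the $\rho$-chain, and take a stationary law of the pair. Its marginals are $\mu_L$ and $\Ber_\rho$, and $\kappa=J_++J_-$ does not depend on $L$. Let $\nu$ be a limit point of these laws as $L\to\infty$. It has marginals $\mu_\infty$ and $\Ber_\rho$, and by Lemma \ref{L:balance}(ii),
\[
\sum_{x\ge0}\nu\big(U_{(x,x+m]}\big)<\infty\qquad\text{for every }m.
\]
The terms tend to zero. Along a further subsequence, the shifts of $\nu$ thus converge to a joint law of $\mu$ and $\Ber_\rho$ under which every $U_I$ is null. Hence $\mu$ is comparable.

Proposition \ref{P:density} passes to the limit and gives $\mu(|4^{-j}S_{[1,4^j]}-p|)\le3\cdot2^{-j}$. This is summable, so $\Theta=p$ holds $\mu$-almost surely. Lemma \ref{L:sandwich} with $\alpha=\beta=p$ yields $\mu=\Ber_p$.
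\end{proof}

\begin{proof}[Proof of Proposition \ref{P:density}]
For $\rho=p$ the two injection rates coincide:
\[
J_+=J_-=J:=\sqrt{\la_+\la_-}\le\tfrac12.
\]
Take $\Lambda=[1,L]\supset I$ and $k=\lfloor\sqrt m\rfloor$. Consider the Markov chain consisting of three configurations $\si,\zeta,\xi$ on $\Lambda$ and a counter $q\in\{0,\dots,k\}$, with the following transitions.
\begin{itemize}
\item For $x\in\Lambda$ and $s=\pm1$, at rate $\la_s$, apply the update $(x,s)$ to all three configurations.
\item For $s=\pm1$, at rate $J$, inject a particle of sign $s$ into $\xi$. If $0\le q+s\le k$, inject one into $\zeta$ as well and replace $q$ by $q+s$.
\end{itemize}
Start from a state with $\zeta=\si$, and let $\nu$ be a stationary law supported on the states that can be reached from it. Each of $\si$, $\xi$ and $q$ is an irreducible Markov chain by itself. So under $\nu$ we have $\si\sim\mu_L$ and $\xi\sim\Ber_p$, and $q$ is uniform.

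\medskip\noindent\textbf{Step 1: $\zeta$ is close to $\xi$.}
For this pair an injection is one-sided only if $(q,s)=(k,+1)$ or $(0,-1)$. Thus $\kappa=2J/(k+1)$, and Lemma \ref{L:balance}(i) gives
\begin{equation}\label{E:step1}
\nu\big(|S_I(\zeta)-S_I(\xi)|\big)\le\frac m{k+1}\le\sqrt m.
\end{equation}

\noindent\textbf{Step 2: $\zeta$ is close to $\si$.}
Let $D=(\zeta-\si)/2$ and
\[
H(x)=q-\sum_{i=1}^xD(i),\qquad 0\le x\le L.
\]
We claim that $0\le H\le k$ at all times. This holds initially. By Lemma \ref{L:move}, $H$ changes only in a move. A move of sign $e$ from $y$ to $z$ adds $e$ to $H$ on $[y,z)$ and leaves it unchanged elsewhere. This includes the case $y=0$, in which $e$ is the injected sign and is added to $q$.

Suppose $e=+1$, the other case being symmetric. Before the move, $H$ is nonincreasing on $[y,z)$ by \eqref{E:move}. Moreover $H(y)\le k-1$: if $y\ge1$ because $H(y)=H(y-1)-1$, and if $y=0$ because the injection was accepted. So $H\le k$ after the move, and the claim follows. Since $S_I(\zeta)-S_I(\si)=\sum_{i\in I}D(i)$ is a difference of two values of $H$,
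\begin{equation}\label{E:step2}
|S_I(\si)-S_I(\zeta)|\le k\le\sqrt m\qquad\nu\text{-almost surely.}
\end{equation}

Finally $S_I(\xi)$ is binomial, so $\nu(|S_I(\xi)-pm|)\le\sqrt m$. Adding this to \eqref{E:step1} and \eqref{E:step2} completes the proof.
\end{proof}

\section{Invariant Measures on \texorpdfstring{$\Z$}{Z}}\label{S:line}

\begin{definition}\label{D:process}
Let $N_{x,s}$, for $x\in\Z$ and $s=\pm1$, be independent Poisson processes of rates $\la_s$ with respect to some filtration. A \emph{Toom process on $\Z$} is an adapted process $(\si_t)_{t\ge0}$ in $\{\pm1\}^\Z$ with the following properties. Each spin is right-continuous and flips finitely often in bounded time. When $N_{x,s}$ rings and $\si_{t-}(x)=s$, this spin is exchanged with the first opposite spin on its right, if there is one. No other flips occur. The process is \emph{stationary} if the law of $\si_t$ does not depend on $t$.
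\end{definition}

The stationary Toom processes of \cite{CDK} have these properties, with $N_{x,\pm}$ obtained by splitting their rate one clock at $x$ according to its marks.

In this section $\mu$ is the law of $\si_0$ for a stationary Toom process satisfying \eqref{E:UI}. In particular $K:=\sup_x\mu(l_x)$ is finite.

\begin{proposition}\label{P:comparable}
Every such $\mu$ is comparable.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:line}]
The count $S_{[1,m]}$ changes only when a particle jumps across an end of $[1,m]$. These jumps occur at rate at most $l_1+l_{m+1}$, so
\[
\E\big|S_{[1,m]}(\si_t)-S_{[1,m]}(\si_0)\big|\le2Kt.
\]
Dividing by $m$ and summing over $m=4^j$ shows that, for each $t$, almost surely $\Theta(\si_t)=\Theta(\si_0)$.

Fix $r\in\N$ and let $B_i=\{i/r\le\Theta<(i+1)/r\}$ for $0\le i\le r$. If $\mu(B_i)>0$, condition the process on $\si_0\in B_i$. The clocks are unaffected, and since $\Theta$ is conserved we obtain a stationary Toom process with law $\mu(\,\cdot\mid B_i)$. It satisfies \eqref{E:UI}, because $\delta$ grows at most by the factor $1/\mu(B_i)$. By Proposition \ref{P:comparable} and Lemma \ref{L:sandwich},
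\[
\big|\mu(\chi_A\mid B_i)-\mu(\Theta^{|A|}\mid B_i)\big|\le|A|/r.
\]
Averaging over $i$ and letting $r\to\infty$ gives $\mu(\chi_A)=\mu(\Theta^{|A|})$ for all finite $A$. That is, $\mu=\int\Ber_\rho\,\mu(\Theta\in d\rho)$.
\end{proof}

To prove the proposition we pass to a finite interval.

\begin{lemma}\label{L:project}
The restriction of $\mu$ to $\Lambda=[a,b]$ is the stationary law of the chain with injection rates
\[
u_s(\eta)=\la_s\sum_{i<a}\mu\big(\si\equiv s\text{ on }[i,a)\ \big|\ \si|_\Lambda=\eta\big),
\]
where $u_s(\eta)=0$ if $\eta$ has probability zero. Moreover $\mu(u_++u_-)\le K$.
\end{lemma}

\begin{proof}
The last claim holds because there are $l_a$ sites $i<a$ for which $\si$ is constant on $[i,a)$. Next, $\si$ is constant on $[x,x+n)$ with probability $\mu(l_{x+n}\ge n)\le K/n$. So almost surely every spin has an opposite spin on its right, and a ring of $N_{i,s}$ with $i\in\Lambda$ acts on $\si|_\Lambda$ as the update $(i,s)$. A ring with $i<a$ acts as the injection of sign $s$ if $\si\equiv s$ on $[i,a)$. No other ring affects $\Lambda$.

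For a function $f$ of $\si|_\Lambda$, write $f(\si_1)-f(\si_0)$ as the sum of its increments at these rings. Their expected number is at most $|\Lambda|+K$, so we may take expectations term by term, replacing $dN_{i,s}$ by $\la_s\,dt$. By stationarity the result is $0=\mu(\mathcal Lf)$, where $\mathcal L$ is the generator of the stated chain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:comparable}]
Fix $\rho\in(0,1)$. On $\Lambda=[-n,n]$, couple the chain of Lemma \ref{L:project} to the $\rho$-chain, with all injections one-sided. Let $\nu_n$ be a stationary law of the pair. Its marginals are the restrictions of $\mu$ and $\Ber_\rho$, and $\kappa\le K+J_++J_-$ for all $n$.

Fix $v<w$, and let $G$ be the event that $v$ and $w$ carry opposite discrepancies with no discrepancy between them. It suffices to prove that $\nu_n(G)\to0$. Indeed, each $U_I$ is a finite union of such events, so it is then null under any limit point of $(\nu_n)$.

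For $-n\le x<v$, list the signs of the discrepancies in $(x,w]$ from left to right, and let $R_x$ be the number of sign changes in this list. By \eqref{E:move}, a move can only leave the list as it is, delete entries, or add one entry at the front. So $R_x$ increases only by $1$, and only in a move from some $y\le x$ into $(x,w]$ whose sign is opposite to the first entry. On $G$, a ring at $w$ decreases $R_x$. By \eqref{E:balance},
\[
\nu_n(G)\le\freq(R_x\text{ increases}).
\]

Fix $M\in\N$ and let $-n+M\le x<v$. If an increase of $R_x$ is caused by a ring in $(x-M,x]$, then $y\in(x-M,x]$, and so $R_{x-M}\ge R_x+1$ just before it. Such increases have frequency at most $M\nu_n(R_{x-M}-R_x)$. In any other increase, by Lemma \ref{L:move}, a particle jumps over all of $(x-M,x]$. In the first configuration such jumps have frequency
\[
\sum_{s=\pm1}\la_s\sum_{i\le x-M}\mu\big(\si\equiv s\text{ on }[i,x]\big)\le\mu\big((l_{x+1}-M)^+\big)\le\delta(M),
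\]
where the terms $i<-n$ account for the injections. Since $J_s=\la_s\sum_{j\ge1}\rho_s^j$, their frequency in the second configuration is given by the same sum with $\Ber_\rho$ in place of $\mu$. Putting $\delta'(M)=\delta(M)+\Ber_\rho((l_0-M)^+)$, we get
\[
\nu_n(G)\le\delta'(M)+M\nu_n(R_{x-M}-R_x).
\]
Average this over the $n+v-M$ permitted values of $x$. The differences telescope, and $0\le R_x\le R_{-n}$, so
\[
\nu_n(G)\le\delta'(M)+\frac{M^2\,\nu_n(R_{-n})}{n+v-M}.
\]

Each sign change occurs between two consecutive discrepancies $i<i'$. For any $m$, at most $2n/m$ of these pairs have $i'-i\ge m$. Each of the others gives an interval $I=[i,i']$ with at most $m$ sites on which $U_I$ holds. By Lemma \ref{L:balance}(ii),
\[
\nu_n(R_{-n})\le2n/m+(C_2+\dots+C_m)\kappa.
\]
Therefore $\limsup_n\nu_n(G)\le\delta'(M)+2M^2/m$. Let $m\to\infty$ and then $M\to\infty$.
\end{proof}

\end{document}
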